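\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\W{\mathcal{W}}
\def\I{\mathcal{I}}
\def\E{\mathcal{E}}
\def\RR{\mathcal{R}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Global stability from polynomial data]{Calder\'on's Inverse Problem with Finitely Many Measurements: Global Stability from Polynomial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global Lipschitz stability estimate for the Gel'fand--Calder\'on problem in every dimension $d\ge2$, for bounded potentials that are approximated by a known finite-dimensional space. The boundary inputs are the monomials up to a degree proportional to the bandwidth $K$ of this space. The Lipschitz constant is $e^{CK}$, and the factor multiplying the mismodeling error can be taken arbitrarily close to $2$. Both are optimal. This removes the locality assumption from a theorem of Alberti and Santacesaria, answering a question of theirs, and also reduces the number of inputs. A corollary treats Calder\'on's problem with a prior on the conductivity itself. For $d\ge3$ we give a globally convergent reconstruction scheme that is stable under noise and mismodeling errors.
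\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $q\in L^\infty(\Omega)$. We study the Schr\"odinger equation
\begin{equation}\label{eq:schr}
(-\Delta+q)u=0\qquad\text{in }\Omega
\end{equation}
under the assumption that
\begin{equation}\label{hyp:dir}
\text{\eqref{eq:schr} has no nonzero solution in }H^1_0(\Omega).
\end{equation}
The Dirichlet-to-Neumann (DN) map $\Lambda_q\colon H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ sends $u|_{\partial\Omega}$ to $\partial_\nu u|_{\partial\Omega}$. The Gel'fand--Calder\'on problem asks to recover $q$ from $\Lambda_q$. Calder\'on's problem is the same question for the equation $\nabla\cdot(\sigma\nabla u)=0$ and its DN map $\Lambda_\sigma$. For regular $\sigma$ it reduces to the former by setting $q=\Delta\sqrt\sigma/\sqrt\sigma$ \cite{SU}.

In general the stability is only logarithmic \cite{Ale,Man}, but it can become Lipschitz when the unknown lies in a known finite-dimensional space $\W$ \cite{AV}. Finitely many measurements are then enough \cite{AS1,Har,RS,AS3}. A real potential lies only within some distance $\epsilon$ of $\W$. Since the Lipschitz constant is exponentially large, it is important that this mismodeling error be multiplied by an absolute constant instead.

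Alberti and Santacesaria proved such an estimate in \cite{AS1}, with inputs depending on the unknown. In \cite{AS2} they obtained one with inputs given a priori, for $d\in\{3,4\}$ and for potentials very close to a known $q_0$. They asked whether the closeness to $q_0$ can be dropped, possibly at the cost of more measurements. They also asked whether, for Calder\'on's problem, the prior can be placed on $\sigma$ itself.

Recent work has lowered the number of measurements for exact models. Almost surely, $2m+1$ random scalar measurements identify an $m$-dimensional class \cite{APSS}, even from a single input and with a Lipschitz estimate whose constant is not quantified \cite{ASS}. For conductivities known near an analytic boundary, $O((\log C_0)^{d-1})$ Steklov modes preserve a full-data Lipschitz estimate with constant $C_0$ \cite{AAFS}. These statements give no absolute constant for the mismodeling error. As for the size of the Lipschitz constant with full data, the bound $\exp(Cm^{12/7})$ for $m^3$ cubic cells is proved in \cite{BHFS}, and the estimates of \cite{LST} for the Fourier modes up to order $K$ involve the factor $\exp(CK^{d/2})$.

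In this paper we answer both questions of \cite{AS2}, in all dimensions $d\ge 2$ and with optimal constants. The potentials are only bounded and may be unknown up to the boundary. The main new tool is a Faddeev-type Green operator whose boundary values are polynomials. It produces complex geometrical optics (CGO) solutions whose traces lie exactly in a fixed finite-dimensional space, whatever the potential. The boundary integral equation of Nachman and Novikov \cite{Nac,Nov}, which is solved in \cite{AS2} by a Neumann series around $q_0$, then becomes a finite linear system.

Section~\ref{sec:main} contains the stability results, which are proved in Section~\ref{sec:stab}. The reconstruction scheme is in Section~\ref{sec:rec}. The Green operators are constructed in Section~\ref{sec:green}.

\section{Main results}\label{sec:main}

We assume that $\Omega\subseteq\T^d$, where $\T=[0,1]$. Functions may be complex valued, and elements of $L^2(\Omega)$ are extended by zero. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set $L^\infty_R=\{q:\|q\|_\infty\le R\}$.

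Let $\W\subseteq L^\infty(\Omega)$ be a finite-dimensional subspace, $P_\W$ the orthogonal projection of $L^2(\Omega)$ onto $\W$, and $P_\W^\perp=I-P_\W$. We say that $\W$ has \emph{bandwidth $K\ge1$ with accuracy $\beta$} if
\begin{equation}\label{eq:band}
\sum_{k\in\Z^d,\ |k|>K}|w_k|^2\le\beta^2\|w\|_2^2\quad\text{for all }w\in\W,\qquad w_k=\int_\Omega we^{-2\pi ik\cdot x}dx.
\end{equation}
Every $\W$ has a finite bandwidth for every $\beta>0$. In \cite{AS1,AS2} the frequencies are ordered so that $|k_j|\le C_\rho j^{1/d}$. The number $N$ of inputs is chosen there so that $k_1,\dots,k_N$ reproduce every element of $\W$ with relative error at most $\frac14$. Thus \eqref{eq:band} holds with
\begin{equation}\label{eq:KN}
\beta=\tfrac14,\qquad K=C_\rho N^{1/d}.
\end{equation}
With this $N$, the result that we improve is the following.

\begin{theorem}[{\cite[Theorem 2]{AS2}}]\label{thm:old}
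Let $d\in\{3,4\}$, let $\Omega$ have connected complement, and let $q_0\in L^\infty_R$ satisfy \eqref{hyp:dir}. There are $\delta,C,L$, depending on $\Omega$, $C_\rho$, $R$, $\W$ and the norm of $(-\Delta+q_0)^{-1}$, with the following property. If $q_1,q_2\in L^\infty_R$ satisfy $\|P_\W^\perp q_j\|_2\le\epsilon$ and $\|q_j-q_0\|_2\le\delta$, then
\[
\|q_1-q_2\|_2\le C\big\|(f^L_{i,1}-f^L_{i,2})_{i=1}^N\big\|_{H^{1/2}(\partial\Omega)^N}+16\epsilon .
\]
Here $f^L_{i,j}=\sum_{l=1}^L(S_i(\Lambda_{q_j}-\Lambda_{q_0}))^lf_i$, where $f_i$ and $S_i$ are CGO traces and single layer operators associated with $q_0$.
\end{theorem}

Our data are the entries of the matrix
\[
M_n(q)=\big(\langle(\Lambda_q-\Lambda_0)x^{\alpha'},x^\alpha\rangle\big)_{|\alpha|,|\alpha'|\le n},
\]
where the pairing is bilinear. The Euclidean norm of a vector and the operator norm of a matrix are denoted by $|\cdot|$.

\begin{theorem}\label{thm:main}
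Take $d\ge2$, $R>0$ and $\beta\in(0,\frac14]$. There are $c,C>0$, depending only on $d$, $R$ and $\beta$, such that the following holds.

Let $\Omega\subseteq\T^d$ be a Lipschitz domain, let $\W$ have bandwidth $K$ with accuracy $\beta$, and set $n=\lceil cK\rceil$. Then for all $q_1,q_2\in L^\infty_R$ satisfying \eqref{hyp:dir},
\begin{equation}\label{eq:main}
\|q_1-q_2\|_2\le e^{CK}\,|M_n(q_1)-M_n(q_2)|+\frac{\|P_\W^\perp(q_1-q_2)\|_2}{1-2\beta}.
\end{equation}
In particular, if $\|P_\W^\perp q_j\|_2\le\epsilon$ for $j=1,2$, the last term is at most $2\epsilon/(1-2\beta)$.
\end{theorem}

Let us compare the two statements, using \eqref{eq:KN}.
\begin{itemize}
\item The estimate is global. There is no reference potential, and the constants depend neither on $\Omega$ nor on a resolvent norm. Only the difference $q_1-q_2$ needs to be close to $\W$.
\item All inputs are fixed in advance. The data of Theorem~\ref{thm:old} require $NL$ experiments, in which each response is used to build the next input.
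\item There are $O(N)$ monomials. If $\partial\Omega$ lies in the zero set of a nonzero polynomial, as for balls and polyhedra, their traces span a space of dimension $O(n^{d-1})$. Then $O(N^{1-1/d})$ inputs determine $M_n(q)$. On any Lipschitz domain, $O(N^{1-1/d}\log N)$ localized polynomials can be used instead (Remark~\ref{rem:local}).
\item The Lipschitz constant is $\exp(CN^{1/d})$. In Theorem~\ref{thm:old} it is not explicit, and it was expected in \cite{AS2} to be exponential in $N$. The bound of \cite{AS1}, for inputs depending on $q_1$, is $\exp(CN^{s})$ for any $s>\frac12$.
\item The term $16\epsilon$ becomes $4\epsilon$ when $\beta=\frac14$, and it tends to $2\epsilon$ as $\beta\to0$.
\end{itemize}

The next statement shows that the constants are sharp, even for the full DN map. Let $\|\cdot\|_*$ be the operator norm from $H^{1/2}(\partial\Omega)$ to $H^{-1/2}(\partial\Omega)$. Let $\W_m$ be spanned by the indicators of those cubes of the grid $m^{-1}\Z^d$ that lie in $\Omega$.

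\begin{proposition}\label{prop:sharp}
The space $\W_m$ has bandwidth $C(d)m/\beta^2$ with accuracy $\beta$. The following hold, where $c>0$ depends only on $\Omega$ and $m$ is large.
\begin{enumerate}
\item[(a)] Let $\W$ be arbitrary. Suppose that
\[
\|q_1-q_2\|_2\le C_0\|\Lambda_{q_1}-\Lambda_{q_2}\|_*+\mu\max_j\|P_\W^\perp q_j\|_2
\]
for all small $q_1,q_2\in L^\infty(\Omega)$. Then $\mu\ge2$.
\item[(b)] If $\|q\|_2\le C_0\|\Lambda_q-\Lambda_0\|_*$ for all small $q\in\W_m$, then $C_0\ge e^{cm}$.
\item[(c)] If $\Omega$ is a ball and $\|q\|_2\le C_0|M_n(q)|$ for all small $q\in\W_m$, then $n\ge cm$.
\item[(d)] Let $f_1,\dots,f_\ell$ be unit vectors of $H^{1/2}(\partial\Omega)$. If $\|q\|_2\le C_0\max_i\|(\Lambda_q-\Lambda_0)f_i\|_{H^{-1/2}}$ for all small $q\in\W_m$, then $\ell\,\log^{d-1}(2+C_0)\ge cm^d$.
\end{enumerate}
\end{proposition}

By (d), a Lipschitz constant $e^{O(K)}$ requires at least a multiple of $K$ inputs. For discs and polygons, Theorem~\ref{thm:main} therefore also has the optimal order of inputs, and for $\W_m$ it uses $O(\dim\W_m)$ independent scalar data. For $d\ge3$ we do not prove that the number of inputs is optimal among all possible choices.

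For Calder\'on's problem we obtain a result with the prior on the conductivity.

\begin{corollary}\label{cor:cond}
Take $d\ge2$, $R\ge1$, $\beta\in(0,\frac14]$, a Lipschitz domain $\Omega\subseteq\T^d$ and a finite-dimensional subspace $\mathcal V\subseteq H^2(\Omega)$. There are $n$ and $C$ such that the following holds. For $j=1,2$, let $\sigma_j\ge1/R$ be equal to $1$ near $\partial\Omega$, with $\|\sigma_j\|_{W^{2,\infty}}\le R$ and $\operatorname{dist}_{H^2}(\sigma_j,\mathcal V)\le\epsilon$. Then
\[
\|\sigma_1-\sigma_2\|_{H^2(\Omega)}\le C\max_{|\alpha|,|\alpha'|\le n}|\langle(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})x^{\alpha'},x^\alpha\rangle|+\frac{2\epsilon}{1-2\beta}.
\]
\end{corollary}

\section{Lipschitz stability}\label{sec:stab}

Unless stated otherwise, $C$ denotes constants depending only on $d$ and $R$, and $n$ is larger than such a constant. We write $\hat F(\xi)=\int Fe^{-i\xi\cdot x}dx$ and
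\[
h=q_1-q_2,\qquad\delta_n=|M_n(q_1)-M_n(q_2)|.
\]
Theorem~\ref{thm:main} will follow from an estimate that does not involve $\W$.

\begin{proposition}\label{prop:band}
For every $\gamma>0$ there is $c_\gamma$, depending only on $d$, $R$ and $\gamma$, such that all $q_1,q_2\in L^\infty_R$ satisfying \eqref{hyp:dir} obey
\[
\|\hat h\|_{L^2(|\xi|<T)}\le e^{c_\gamma n}\delta_n+\gamma\|h\|_2,\qquad T\ge1,\quad n\ge c_\gamma T.
\]
\end{proposition}

\subsection{Green operators}
Let $\I$ be the set of multi-indices with $|\alpha|\le n$. For $a\in\C^\I$ put $p_a=\sum a_\alpha x^\alpha$, and let $Ha$ be the harmonic function in $\Omega$ with trace $p_a$. By the maximum principle, $\|Ha\|_\infty\le\sum|a_\alpha|$. Transposes, denoted by $^t$, refer to the bilinear pairings $\int_\Omega uv$ and $a\cdot a'$.

If $u_j\in H^1(\Omega)$ solves \eqref{eq:schr} with potential $q_j$ and has trace $p_{a_j}$, Alessandrini's identity \cite{Ale} gives
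\begin{equation}\label{eq:ale}
H^t(q_ju_j)=M_n(q_j)a_j,\qquad\int_\Omega hu_1u_2=a_2\cdot(M_n(q_1)-M_n(q_2))a_1.
\end{equation}

Set $\kappa=n/(100d)$. For $\zeta\in\C^d$ with $|\zeta|\le2\kappa$, let $\pi_\zeta$ be the Taylor polynomial of degree $n$ of $e^{\zeta\cdot x}$ at $0$. Its coefficient vector has norm at most $e^{Cn}$, and $\pi_\zeta$ is harmonic if $\zeta\cdot\zeta=0$. Since $|\zeta\cdot x|\le n/50$ on $\T^d$, Stirling's formula shows that the relative error is exponentially small in $n$. We only use that
\begin{equation}\label{eq:taylor}
|\partial^\alpha(e^{\zeta\cdot x}-\pi_\zeta)|\le n^{-2d}|e^{\zeta\cdot x}|\quad\text{on }\T^d,\qquad|\alpha|\le2.
\end{equation}

Take $1\le\tau\le\kappa/4$ and $\theta\in\mathbb S^{d-1}$, and set
\[
\phi(x)=\tau\theta\cdot x,\qquad\|F\|_\phi=\|e^{-\phi}F\|_2.
\]
We recall H\"ahner's periodic inverse \cite{Hah} of $D_\phi=-e^{-\phi}\Delta e^\phi$. In orthonormal coordinates whose first axis is $\theta$, let
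\[
Q=(-d,d)^d\supset\T^d,\qquad\Xi=\tfrac\pi d\big(\Z^d+(\tfrac12,0,\dots,0)\big).
\]
The functions $e^{ik\cdot x}$, $k\in\Xi$, form an orthogonal basis of $L^2(Q)$. Put
\[
g_\phi F=\frac1{|Q|}\sum_{k\in\Xi}\frac{\hat F(k)}{D_\phi(k)}e^{ik\cdot x},\qquad D_\phi(k)=|k|^2-\tau^2-2i\tau\theta\cdot k.
\]
Since $|D_\phi(k)|\ge\pi\tau/d$ on $\Xi$, the operator $g_\phi$ has norm at most $C/\tau$ on $L^2(Q)$.

Let $G_0$ be the inverse of $-\Delta$ in $\Omega$ with zero Dirichlet data. The next two lemmata modify $G_0$ by operators of finite rank. They are proved in Section~\ref{sec:green}, and their constants depend only on $d$.

\begin{lemma}\label{lem:one}
There is a linear map $A_\phi\colon L^2(\Omega)\to\C^\I$ of norm at most $e^{Cn}$ such that $\RR_\phi=G_0+HA_\phi$ has the following properties.
\begin{enumerate}
\item[(i)] $\|e^{-\phi}\RR_\phi(e^\phi F)-g_\phi F\|_2\le Cn^{-1}\|F\|_2$. In particular, $\|\RR_\phi F\|_\phi\le C\tau^{-1}\|F\|_\phi$.
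\item[(ii)] $|p_{A_\phi F}|\le Cn^{d/2}\tau^{-1}\|F\|_\phi\,e^\phi$ on $\T^d$.
\item[(iii)] If $d=2$, then $\|e^{-\phi}\RR_\phi F\|_4\le C\tau^{-1}\|F\|_\phi$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:two}
There is a matrix $S_\phi$, piecewise constant in $\theta$ and with $|S_\phi|\le e^{Cn}$, such that $G_\phi=G_0+HS_\phi H^t$ satisfies
\[
\|G_\phi F\|_\phi\le C\tau^{-1}\|F\|_\phi,\qquad|p_{S_\phi H^tF}|\le Cn^{d/2}\tau^{-1}\|F\|_\phi\,e^\phi\quad\text{on }\T^d.
\]
\end{lemma}

The operators $\RR_\phi$, $G_\phi$ and $G_\phi^t$ are right inverses of $-\Delta$ with polynomial traces. By duality, $G_\phi^t$ has norm at most $C/\tau$ with respect to $\|\cdot\|_{-\phi}$.

\subsection{The case $d\ge3$}\label{sub:high}
We use CGO solutions in the manner of \cite{SU}. Averaging over their parameters is an idea familiar from \cite{HT}; here it takes the form of a Hilbert--Schmidt estimate.

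Fix $\tau=\kappa/4$. Let $\Sigma_\theta$ be the unit sphere of $\theta^\perp$, with its normalized measure. For $\omega\in\Sigma_\theta$, let $v^\pm_\omega=\pi_{\pm\tau\theta+i\tau\omega}$. These are harmonic polynomials, and we call their coefficient vectors $a^\pm_\omega$. For any $q\in L^\infty_R$ define
\[
u^+_{q,\omega}=(I+G_\phi q)^{-1}v^+_\omega,\qquad u^-_{q,\omega}=(I+G_\phi^tq)^{-1}v^-_\omega,
\]
\[
t_q(\theta,\omega,\omega')=\int_\Omega q\,u^+_{q,\omega}v^-_{\omega'}.
\]
For large $n$ the inverses exist and have norm at most $2$ with respect to $\|\cdot\|_{\pm\phi}$. The identity
\[
q_1(I+G_\phi q_1)^{-1}-q_2(I+G_\phi q_2)^{-1}=(I+q_2G_\phi)^{-1}h\,(I+G_\phi q_1)^{-1}
\]
gives
\begin{equation}\label{eq:tdiff}
(t_{q_1}-t_{q_2})(\theta,\omega,\omega')=\int_\Omega h\,u^+_{q_1,\omega}u^-_{q_2,\omega'}.
\end{equation}

Choose $\theta$ uniformly in $\mathbb S^{d-1}$, and then $\omega,\omega'$ independently and uniformly in $\Sigma_\theta$. Call the resulting probability space $\Sigma$, and put $\xi=-\tau(\omega+\omega')$. The angle $\vartheta$ between $\omega$ and $-\omega'$ has density proportional to $\sin^{d-3}\vartheta$, and $|\xi|=2\tau\sin(\vartheta/2)$. The law of $\xi$ is rotation invariant, so its density is at least $C^{-1}\tau^{2-d}|\xi|^{-2}$ for $|\xi|<\tau$.

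For $t\in L^2(\Sigma)$ define $Jt$ as follows: $\widehat{Jt}(\xi)$ is the conditional mean of $t$ given $\xi$ if $|\xi|<\tau$, and is zero otherwise. By Jensen's inequality and the bound on the density,
\begin{equation}\label{eq:J}
\|Jt\|_{H^{-1}(\R^d)}\le C\tau^{d/2-1}\|t\|_{L^2(\Sigma)}.
\end{equation}

\begin{lemma}\label{lem:born}
For all $q_1,q_2\in L^\infty_R$ we have
\[
\|J(t_{q_1}-t_{q_2})-h\|_{H^{-1}(\R^d)}\le Cn^{-1}\|h\|_2 .
\]
\end{lemma}

\begin{proof}
Fix $\theta$. For $f\in L^2(\Sigma_\theta)$ set $Ef=\int e^{i\tau\omega\cdot x}f(\omega)\,d\omega$ and
\[
U^+f=e^{-\phi}\int u^+_{q_1,\omega}f(\omega)\,d\omega,\qquad U^-f=e^{\phi}\int u^-_{q_2,\omega}f(\omega)\,d\omega.
\]
Let $\|\cdot\|_{2\to p}$ be the operator norm from $L^2(\Sigma_\theta)$ to $L^p(\Omega)$.

\emph{Step 1: $L^2$ bounds.} Clearly $\|E\|_{2\to\infty}\le1$. The Agmon--H\"ormander estimate \cite[Theorem 7.1.26]{Hor}, in the space $\theta^\perp$, states that $\int_{|y|<r}|\widehat{f\,d\omega}(y)|^2dy\le Cr\|f\|^2$. After scaling, it gives $\|E\|_{2\to2}\le C\tau^{1-d/2}$. By \eqref{eq:taylor} and Lemma~\ref{lem:two},
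\begin{equation}\label{eq:U2}
\|U^\pm\|_{2\to2}\le C\tau^{1-d/2},\qquad\|U^\pm-E\|_{2\to2}\le C\tau^{-d/2}.
\end{equation}

\emph{Step 2: $\|U^+\|_{2\to\infty}\le C$.} Let $\|f\|=1$, $u=e^\phi U^+f$ and $v=\int v^+_\omega f\,d\omega$. Then $|v|\le2e^\phi$ and $u=v-z$, where $z=G_\phi(q_1u)$. Since $n$ and $\tau$ are comparable, Lemma~\ref{lem:two} and \eqref{eq:U2} give
\[
\|z\|_\phi\le C\tau^{-d/2},\qquad|z|\le Ce^\phi\quad\text{on }\partial\Omega.
\]
By Kato's inequality, $-\Delta|z|\le R|z|+2Re^\phi$ in $\Omega$.

Fix $x_0\in\Omega$ and let $B_j$ be the ball of center $x_0$ and radius $j/\tau$. The local maximum principle up to the boundary \cite[Theorem 8.25]{GT} gives
\[
\sup_{\Omega\cap B_1}|z|\le C\Big(\tau^{d/2}\|z\|_{L^2(\Omega\cap B_3)}+\sup_{\partial\Omega\cap B_3}|z|+\tau^{-2}\sup_{B_3}e^\phi\Big),
\]
with a constant independent of $\Omega$. As $|\phi-\phi(x_0)|\le3$ on $B_3$, the right side is at most $Ce^{\phi(x_0)}$. This proves the claim.

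\emph{Step 3: the Hilbert--Schmidt estimate.} Let $X$ and $Y$ be operators from $L^2(\Sigma_\theta)$ to $L^\infty(\Omega)$ and $L^2(\Omega)$, respectively, and let $(f_i)$ be an orthonormal basis. Then $\sum_i|Xf_i|^2\le\|X\|_{2\to\infty}^2$ almost everywhere. Hence
\[
\sum_{i,j}\Big|\int_\Omega h\,Xf_i\,Yf_j\Big|^2\le\|Y\|_{2\to2}^2\sum_i\|hXf_i\|_2^2\le\|X\|_{2\to\infty}^2\|Y\|_{2\to2}^2\|h\|_2^2.
\]
By \eqref{eq:tdiff}, the function $t_{q_1}-t_{q_2}-\hat h(\xi)$ of $(\omega,\omega')$ is the kernel of the bilinear form
\[
(f,f')\mapsto\int_\Omega h\,U^+f\,(U^--E)f'+\int_\Omega h\,Ef'\,(U^+-E)f.
\]
By Steps 1 and 2, its $L^2$ norm is at most $C\tau^{-d/2}\|h\|_2$, uniformly in $\theta$. By \eqref{eq:J}, its image under $J$ has $H^{-1}$ norm at most $C\tau^{-1}\|h\|_2$. Finally, $J(\hat h(\xi))$ is the truncation of $h$ to the frequencies $|\xi|<\tau$, which differs from $h$ by at most $\tau^{-1}\|h\|_2$ in $H^{-1}$.
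\end{proof}

Next we compute $t_q$ from the data. For a matrix $M$ such that $I+S_\phi M$ is invertible for all $\theta$, put
\[
t[M](\theta,\omega,\omega')=a^-_{\omega'}\cdot M(I+S_\phi M)^{-1}a^+_\omega.
\]

\begin{lemma}\label{lem:data}
Let $q\in L^\infty_R$ satisfy \eqref{hyp:dir}. Then $t_q=t[M_n(q)]$. Suppose that $M=M_n(q')$ for another such potential $q'$, or that $|M-M_n(q)|\le e^{-Cn}$ with $C$ large enough. Then $t[M]$ is defined and
\[
\sup_\Sigma|t[M]-t_q|\le e^{Cn}|M-M_n(q)|.
\]
\end{lemma}

\begin{proof}
Write $S=S_\phi$ and $M'=M_n(q)$. Given $a^0\in\C^\I$, the function $u=(I+G_\phi q)^{-1}Ha^0$ solves \eqref{eq:schr}. Its trace is $p_a$, where $a=a^0-SH^t(qu)$. By \eqref{eq:ale} we have $H^t(qu)=M'a$, and so
\[
(I+SM')a=a^0,\qquad|a|+|M'a|\le e^{Cn}|a^0|.
\]
Thus $I+SM'$ is invertible. The choice $a^0=a^+_\omega$ gives $t_q=a^-_{\omega'}\cdot M'a=t[M']$. Moreover, both $(I+SM')^{-1}$ and
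\[
(I+M'S)^{-1}=I-M'(I+SM')^{-1}S
\]
have norm at most $e^{Cn}$. The same bound holds for $(I+SM)^{-1}$: in the first case by what we just proved, and in the second by a Neumann series. We conclude from
\[
M(I+SM)^{-1}-M'(I+SM')^{-1}=(I+M'S)^{-1}(M-M')(I+SM)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band} for $d\ge3$]
The last two lemmata and \eqref{eq:J} give
\begin{equation}\label{eq:Hminus}
\|h\|_{H^{-1}(\R^d)}\le e^{Cn}\delta_n+Cn^{-1}\|h\|_2.
\end{equation}
It remains to note that $\|\hat h\|_{L^2(|\xi|<T)}\le CT\|h\|_{H^{-1}(\R^d)}$.
\end{proof}

\subsection{The case $d=2$}
In the plane, linear phases control only the high frequencies of $h$, as in \cite{SunU}. For the remaining bounded set of frequencies we use Bukhgeim's quadratic phases \cite{Buk}; see \cite{BIY} for their use with rough potentials.

\begin{proof}[Proof of Proposition~\ref{prop:band} for $d=2$]
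\emph{Step 1: high frequencies.} Let $T_0\le|\xi|\le T\le\kappa/2$, with $T_0\ge C$. Write $\xi=-2\tau\omega$ with $|\omega|=1$, and choose $\theta\perp\omega$. Set $q_+=q_1$, $q_-=q_2$ and
\[
u_\pm=(I+\RR_{\pm\phi}q_\pm)^{-1}\pi_{\pm\tau\theta+i\tau\omega}=e^{\pm\phi}(e^{i\tau\omega\cdot x}+r_\pm).
\]
These are solutions whose traces are polynomials with coefficients at most $e^{Cn}$. By Lemma~\ref{lem:one} and \eqref{eq:taylor},
\[
\|r_\pm\|_4\le C\tau^{-1},\qquad\|r_\pm+g_{\pm\phi}(q_\pm e^{i\tau\omega\cdot x})\|_2\le C(\tau^{-2}+n^{-1}).
\]
Hence \eqref{eq:ale} gives
\begin{equation}\label{eq:2d}
|\hat h(\xi)|\le e^{Cn}\delta_n+C(|\xi|^{-2}+n^{-1})\|h\|_2+C\sum_\pm\sum_{k\in\Xi}\frac{|\hat h(-k-\tau\omega)|\,|\hat q_\pm(k-\tau\omega)|}{|D_{\pm\phi}(k)|}.
\end{equation}
In the plane we have
\begin{equation}\label{eq:factor}
|D_{\pm\phi}(k)|=|k+\tau\omega|\,|k-\tau\omega|,\qquad|k\pm\tau\omega|\ge\pi/4\quad(k\in\Xi).
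\end{equation}

For $F\in L^2(\Omega)$ let $F^*(\xi)=(1+|\xi|)^{-2/3}\sup_{|\xi'-\xi|\le2}|\hat F(\xi')|$. By H\"older's inequality and the local Sobolev embedding,
\[
\|F^*\|_{L^{4/3}(\R^2)}\le C\|\hat F\|_{H^2(\R^2)}\le C\|F\|_2.
\]
The two arguments in the numerator of \eqref{eq:2d} add up to $\xi$, so the product of their lengths is at least $|\xi|/C$. Comparing each term with an integral over a lattice cell, we bound the sum over $k$ by $C|\xi|^{-1/3}(h^**q_\pm^*)(\xi)$. Since $L^{4/3}*L^{4/3}\subseteq L^2$, we obtain
\begin{equation}\label{eq:high}
\|\hat h\|_{L^2(T_0<|\xi|<T)}\le e^{Cn}\delta_n+C(T_0^{-1/3}+T/n)\|h\|_2.
\end{equation}

\emph{Step 2: quadratic phases.} Fix an open disc $O\supset\T^2$ and $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $O$. Let $z=x_1+ix_2$, and let $\partial^{-1},\bar\partial^{-1}$ be the Cauchy transforms. For $z_0\in O$ and large $\lambda$, set $\Phi=\lambda(z-z_0)^2$ and $\Psi=e^{\Phi-\bar\Phi}$. For $f\in L^\infty(O)$ define
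\[
b=\tfrac14\bar\partial^{-1}(q_1f),\qquad B=\chi\,(b-b(z_0)),\qquad Z_1f=\bar\Psi\,\partial^{-1}(\Psi B).
\]
We claim that $Z_1$ has norm at most $C\lambda^{-5/6}$ on $L^\infty(O)$.

Let $|f|\le1$. By the Calder\'on--Zygmund inequality, $\|\nabla B\|_{L^{12}}\le C$. Since $B(z_0)=0$, the inequalities of Morrey and Hardy give $|B|\le C|z-z_0|^{5/6}$ and
\[
\|\Gamma\|_{L^{12}}\le C,\qquad\Gamma=|\nabla B|+|B|/|z-z_0|.
\]
Let $\psi$ be a standard cutoff equal to $1$ for $|z-z_0|\le\lambda^{-1/2}$ and supported in the double disc. Put $B'=(1-\psi)B/\partial\Phi$ and $\varrho=|z-z_0|+\lambda^{-1/2}$. Then
\[
Z_1f=B'+\bar\Psi\,\partial^{-1}\big(\Psi(\psi B-\partial B')\big),\qquad|B'|\le\frac{C|B|}{\lambda\varrho},\qquad|\psi B-\partial B'|\le\frac{C\Gamma}{\lambda\varrho}.
\]
Now $\|\Gamma/\varrho\|_{L^{12/5}}\le C\|1/\varrho\|_{L^3}\le C\lambda^{1/6}$. On functions supported in $\operatorname{supp}\chi$, the operator $\partial^{-1}$ maps $L^{12/5}$ to $L^\infty$. The claim follows.

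The function $u_1=e^\Phi(I-Z_1)^{-1}1$ solves $\Delta u_1=q_1u_1$ in $O$. Exchanging $\partial$ with $\bar\partial$ and replacing $(\Phi,q_1)$ by $(-\bar\Phi,q_2)$, we get $Z_2$ and a solution $u_2=e^{-\bar\Phi}(I-Z_2)^{-1}1$ for $q_2$. Uniformly on $O$,
\[
u_1u_2=\Psi\big(1+Z_11+Z_21+O(\lambda^{-5/3})\big).
\]
The operator $VF(z_0)=\frac{2\lambda}\pi\int\Psi F$ is the Fourier multiplier $e^{-i\xi_1\xi_2/(4\lambda)}$. Thus $V-I$ has norm at most $C\lambda^{-1/2}$ from $H^{s+1}(\R^2)$ to $H^s(\R^2)$.

Take $f=1$ in the definition of $b$, and let $v=\chi\partial^{-1}h$. Then $\|v\|_{H^1}+\|bv\|_{H^1}\le C\|h\|_2$, and
\[
\frac{2\lambda}\pi\int h\Psi Z_11=\big(b(V-I)v-(V-I)(bv)\big)(z_0).
\]
As a function of $z_0$, this has $L^2(O)$ norm at most $C\lambda^{-1/2}\|h\|_2$. The same holds for $Z_2$. Since $h$ is supported in $\T^2$, multiplication by a cutoff in $C_c^\infty(O)$ gives $\|h\|_{H^{-1}}\le C\|Vh\|_{L^2(O)}+C\|(V-I)h\|_{H^{-1}}$. Altogether,
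\begin{equation}\label{eq:buk}
\|h\|_{H^{-1}(\R^2)}\le C\lambda\sup_{z_0\in O}\Big|\int_\Omega hu_1u_2\Big|+C\lambda^{-1/2}\|h\|_2.
\end{equation}

\emph{Step 3: low frequencies.} Fix $\lambda$ and $\epsilon'\in(0,1)$. By interior regularity, all the solutions $u_j$ of Step 2 lie in a compact subset of $H^1((0,1)^2)$ that depends only on $\lambda$ and $R$. Choose a finite $\epsilon'$-net of polynomials for this set, and let $p$ be an element of the net close to $u_j$.

Let $y$ be the harmonic function in $\Omega$ with trace $p-u_j$. It differs from $p-u_j$ by an element of $H^1_0(\Omega)$ whose gradient has norm at most $\epsilon'$. Hence $\|y\|_4\le C\epsilon'$. Apply Lemma~\ref{lem:one} with fixed large values of $\tau$ and of the degree, depending only on $R$, and put
\[
\tilde u_j=u_j+(I+\RR_\phi q_j)^{-1}y.
\]
This is a solution in $\Omega$ with $\|\tilde u_j-u_j\|_4\le C\epsilon'$. Its trace is a polynomial whose degree and coefficients are bounded in terms of $\lambda$, $\epsilon'$ and $R$. By \eqref{eq:ale}, for all $n\ge n_0(\lambda,\epsilon',R)$,
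\[
\Big|\int_\Omega hu_1u_2\Big|\le C(\lambda,\epsilon',R)\,\delta_n+C(\lambda,R)\,\epsilon'\|h\|_2.
\]

To conclude, choose $T_0$ so that $CT_0^{-1/3}\le\gamma/3$ in \eqref{eq:high}. Then choose $\lambda$ large, and after it $\epsilon'$ small, so that \eqref{eq:buk} yields
\[
\|\hat h\|_{L^2(|\xi|<T_0)}\le C(\gamma,R)\,\delta_n+\tfrac\gamma3\|h\|_2.
\]
If $T>T_0$ we add \eqref{eq:high}. The claim follows for $c_\gamma$ large enough.
\end{proof}

\subsection{Proofs of the main results}
Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $\T^d$. For $w\in\W$ put $\E w=\chi\sum_{|k|\le K}w_ke^{2\pi ik\cdot x}$. By \eqref{eq:band}, if $\|w\|_2=1$ then
\begin{equation}\label{eq:E}
\|\E w-w\|_2\le\beta,\qquad\|\E w\|_{L^2(\R^d)}\le C,\qquad\|\E w\|_{H^1(\R^d)}\le CK.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Test $h$ against $w=\E w+(w-\E w)$, and split the first pairing at the frequency $|\xi|=T$. By \eqref{eq:E},
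\[
\|P_\W h\|_2\le C\|\hat h\|_{L^2(|\xi|<T)}+(CK/T+\beta)\|h\|_2.
\]
Apply Proposition~\ref{prop:band} with $T=2CK/\beta$ and $\gamma=\beta/(2C)$. For any sufficiently large $c$ and $n=\lceil cK\rceil$ we get
\[
\|P_\W h\|_2\le Ce^{c_\gamma n}\delta_n+2\beta\|h\|_2 .
\]
Since $\|h\|_2\le\|P_\W h\|_2+\|P_\W^\perp h\|_2$, this gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $w\in\W_m$, extended periodically, we have $\|w(\cdot+se_i)-w\|^2_{L^2(\T^d)}\le4ms\|w\|_2^2$. Averaging over $0<s<1/T$ gives $\sum_{|k_i|>T}|w_k|^2\le(2m/T)\|w\|_2^2$. This proves the claim on the bandwidth.

Let $u_f$ be the harmonic extension of $f$. The derivative $\Lambda'$ of $q\mapsto\Lambda_q$ at $0$ is given by $\langle(\Lambda'w)f,f'\rangle=\int_\Omega wu_fu_{f'}$. Each assumed estimate implies its linearized version.

For (a), take $w^j=\cos(jx_1)$. By Rellich's theorem, the products $u_fu_{f'}$ with unit data form a precompact subset of $L^1(\Omega)$. Hence $\|\Lambda'w^j\|_*\to0$, while $\|w^j\|_2^2\to|\Omega|/2$. Take $q_1=-q_2=sw^j$, let $s\to0$ and then $j\to\infty$. This gives $\mu\ge2$.

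The rest is a counting argument in the spirit of \cite{Man,Ron}, with constants depending on $\Omega$. Fix a small ball $B\Subset\Omega$. On $B$, every $u_f$ differs from its Taylor polynomial of degree $l$ at the center by at most $C2^{-l}\|f\|_{H^{1/2}}$. The elements of $\W_m$ supported in $B$ form a space of dimension at least $m^d/C$.

For $l=\lfloor c'm\rfloor$ with $c'$ small, this space contains some $w\ne0$ that annihilates all polynomials of degree at most $2l$. Then $\|\Lambda'w\|_*\le C2^{-l}\|w\|_2$, which gives (b). In a ball, the harmonic extension of a polynomial of degree at most $n$ is again such a polynomial. So the derivative of $M_n$ vanishes on $w$ if $n\le l$, which gives (c).

For (d), suppose that $\ell(l+1)^{d-1}\le c'm^d$. Then the same space contains some $w\ne0$ with $\int wu_{f_i}p=0$ for all $i$ and all harmonic polynomials $p$ of degree at most $l$. It follows that $1\le CC_02^{-l}$. This is false when $l$ is a large multiple of $\log(2+C_0)$, which proves (d).
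\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cond}]
Put $s_j=\sqrt{\sigma_j}$, $q_j=\Delta s_j/s_j$ and $v=\sigma_1-\sigma_2$. The potentials $q_j$ are bounded in terms of $R$, they satisfy \eqref{hyp:dir}, and $\Lambda_{q_j}=\Lambda_{\sigma_j}$. Also $\|h\|_2\le C\|v\|_{H^2}$. The function $y=s_1/s_2-1\in H^1_0(\Omega)$ solves $\nabla\cdot(\sigma_2\nabla y)=s_1s_2h$. Hence
\[
\|v\|_{H^1}\le C\|y\|_{H^1}\le C\|h\|_{H^{-1}(\R^d)}.
\]
By Proposition~\ref{prop:band} with $T$ large, for every $\gamma'>0$ there are $n$ and $C'$ such that $\|v\|_{H^1}\le C'\delta_n+\gamma'\|v\|_{H^2}$.

Let $P$ be the orthogonal projection of $H^2(\Omega)$ onto $\mathcal V$. The functionals that are continuous for the $H^1$ norm are dense in the dual of $H^2(\Omega)$. Since $P$ has finite rank, there is $C''$, independent of $v$, with $\|Pv\|_{H^2}\le C''\|v\|_{H^1}+\beta\|v\|_{H^2}$. Choose $\gamma'=\beta/C''$ and use $\|v\|_{H^2}\le\|Pv\|_{H^2}+2\epsilon$.
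\end{proof}

\section{Reconstruction}\label{sec:rec}

Let $d\ge3$, and keep the notation of Section~\ref{sub:high}. We use a projected fixed point iteration, as in \cite{AS1,AS2}. No approximation of the unknown potential $\bar q$ is needed.

Let $\W_R=\W\cap L^\infty_R$, and let $P_{\W_R}$ be the projection of $L^2(\Omega)$ onto this closed convex set. Let $\E^*\colon H^{-1}(\R^d)\to\W$ be the adjoint of $\E$. Given a noisy version $M$ of $M_n(\bar q)$, define
\[
\mathcal A(q)=P_{\W_R}\big(q+\E^*J(t[M]-t_q)\big),\qquad q\in\W_R.
\]
The data enter only through $t[M]$, which is found once by solving finitely many linear systems. The function $t_q$ is defined whether or not $q$ satisfies \eqref{hyp:dir}.

\begin{theorem}\label{thm:rec}
Let $d\ge3$. The constants $c$ and $C$ of Theorem~\ref{thm:main} can be chosen so that the following also holds. Let $\bar q\in L^\infty_R$ satisfy \eqref{hyp:dir}, and suppose that
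\[
\|\bar q-P_{\W_R}\bar q\|_2\le\epsilon,\qquad|M-M_n(\bar q)|\le\eta\le e^{-CK}.
\]
Then $\mathcal A$ has a unique fixed point $q^*\in\W_R$. For every $q^0\in\W_R$, the iterates $q^{j+1}=\mathcal A(q^j)$ satisfy $\|q^j-q^*\|_2\le(2\beta)^j\|q^0-q^*\|_2$. Moreover,
\[
\|\bar q-q^*\|_2\le\frac{\epsilon}{1-2\beta}+e^{CK}\eta.
\]
\end{theorem}

The local scheme of \cite{AS2} has $14\epsilon$ in the corresponding bound. No method with values in $\W_R$ can have a factor smaller than $1$.

\begin{proof}
\emph{Step 1: $\mathcal A$ is a contraction.} By \eqref{eq:E}, $\|\E^*\|\le CK$ and $\|\E^*F-P_\W F\|_2\le\beta\|F\|_2$ for $F\in L^2(\Omega)$. Put $\mathcal N(q)=\E^*Jt_q-P_\W q$. If $c$ is large enough, Lemma~\ref{lem:born} gives
\begin{equation}\label{eq:N}
\|\mathcal N(q_1)-\mathcal N(q_2)\|_2\le(\beta+CK/n)\|q_1-q_2\|_2\le2\beta\|q_1-q_2\|_2
\end{equation}
for all $q_1,q_2\in L^\infty_R$. On $\W_R$ we have $\mathcal A(q)=P_{\W_R}(\E^*Jt[M]-\mathcal N(q))$, and $P_{\W_R}$ is nonexpansive. The contraction principle gives $q^*$ and the rate of convergence.

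\emph{Step 2: the error.} Let $r=\E^*J(t[M]-t_{\bar q})$. By Lemma~\ref{lem:data} and \eqref{eq:J}, $\|r\|_2\le e^{Cn}\eta$. The fixed point equation reads
\[
q^*=P_{\W_R}\big(P_\W\bar q+\mathcal N(\bar q)-\mathcal N(q^*)+r\big).
\]
Since $P_{\W_R}P_\W=P_{\W_R}$, estimate \eqref{eq:N} yields
\[
\|\bar q-q^*\|_2\le\epsilon+\|P_{\W_R}\bar q-q^*\|_2\le\epsilon+2\beta\|\bar q-q^*\|_2+e^{Cn}\eta.
\]
Absorbing the middle term completes the proof.
\end{proof}

\section{Green operators with polynomial boundary values}\label{sec:green}

We now prove Lemmata~\ref{lem:one} and~\ref{lem:two}. The low frequencies of the source are inverted by $g_\phi$, and the result is a polynomial up to a negligible error. The high frequencies are small in $H^{-1}$, so they can be treated by a coercive Dirichlet problem.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $\Pi$ be the orthogonal projection of $L^2(Q)$ onto the span of the $e^{ik\cdot x}$ with $k\in\Xi$ and $|k|\le\kappa$. Take $F\in L^2(\Omega)$.

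\emph{Step 1: low frequencies.} Let $b=\Pi g_\phi F=\sum b_ke^{ik\cdot x}$. Then $D_\phi b=\Pi F$, and
\begin{equation}\label{eq:b}
\sum|b_k|\le Cn^{d/2}\tau^{-1}\|F\|_2,\qquad\|b-g_\phi F\|_2\le2\kappa^{-2}\|F\|_2.
\end{equation}
Put $p=\sum b_k\pi_{\tau\theta+ik}$ and $\tilde b=e^{-\phi}p$. By \eqref{eq:taylor} and \eqref{eq:b},
\begin{equation}\label{eq:btilde}
|\tilde b-b|+|D_\phi(\tilde b-b)|\le n^{-1}\|F\|_2\quad\text{on }\T^d.
\end{equation}

\emph{Step 2: high frequencies.} For $y\in H^1_0(\Omega)$ we have
\[
\operatorname{Re}\int_\Omega\bar y\,(D_\phi+2\tau^2)y=\|\nabla y\|_2^2+\tau^2\|y\|_2^2,\qquad\|y-\Pi y\|_{L^2(Q)}\le\kappa^{-1}\|\nabla y\|_2 .
\]
By the Lax--Milgram lemma, there is a unique $y\in H^1_0(\Omega)$ with $(D_\phi+2\tau^2)y=F-\Pi F$ in $\Omega$. Since $\Pi$ is self-adjoint, $\|\nabla y\|_2^2+\tau^2\|y\|_2^2\le\kappa^{-1}\|F\|_2\|\nabla y\|_2$. Therefore
\begin{equation}\label{eq:y}
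\|\nabla y\|_2\le\kappa^{-1}\|F\|_2,\qquad2\tau\|y\|_2\le\kappa^{-1}\|F\|_2.
\end{equation}

\emph{Step 3: correction of the error.} In $\Omega$ we have
\[
D_\phi(\tilde b+y)=F-YF,\qquad YF=2\tau^2y-D_\phi(\tilde b-b).
\]
By \eqref{eq:btilde} and \eqref{eq:y}, the operator $Y$ has norm at most $2\tau/\kappa\le\frac12$ on $L^2(\Omega)$. Now apply Steps 1 and 2 to $F'=(I-Y)^{-1}F$ in place of $F$. The function
\[
u=e^\phi(\tilde b+y)=p+e^\phi y
\]
solves $-\Delta u=e^\phi F$ and has trace $p$. Define $A_\phi(e^\phi F)$ to be the coefficient vector of $p$. Then $u=\RR_\phi(e^\phi F)$ and $\|A_\phi\|\le e^{Cn}$.

Since $\|F'-F\|_2\le4(\tau/\kappa)\|F\|_2$, we have $\|g_\phi(F'-F)\|_2\le Cn^{-1}\|F\|_2$. Together with \eqref{eq:b}--\eqref{eq:y}, this proves (i). Part (ii) follows from \eqref{eq:b} and \eqref{eq:btilde}.

Finally, let $d=2$. One of the two factors in \eqref{eq:factor} is at least $\tau$, so $\sum_{k\in\Xi}|D_\phi(k)|^{-4}\le C\tau^{-4}$. The Hausdorff--Young and H\"older inequalities give
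\[
\|b\|_4\le C\|(b_k)\|_{\ell^{4/3}}\le C\tau^{-1}\|F\|_2 .
\]
Also $\|y\|_4\le C\|\nabla y\|_2\le C\kappa^{-1}\|F\|_2$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Equip $L^2(\Omega)$ with the norm $\|\cdot\|_\phi$. By Lemma~\ref{lem:one} and duality, both
\[
\RR_\phi=G_0+HA_\phi\qquad\text{and}\qquad\RR_{-\phi}^t=G_0+A_{-\phi}^tH^t
\]
have norm at most $C/\tau$. Choose $s=e^{-Cn}$ so small that $s\|A_{-\phi}^t\|\le1/\tau$. Let $\Pi'$ be the orthogonal projection onto the span of the right singular vectors of $H^t$ with singular value larger than $s$. Then $\|H^t(I-\Pi')\|\le s$, and $\Pi'=XH^t$ for some $X\colon\C^\I\to L^2(\Omega)$ with $\|X\|\le1/s$.

Set $S_\phi=A_\phi X$. Then $|S_\phi|\le e^{Cn}$ and
\[
G_\phi=G_0+HA_\phi\Pi'=\RR_\phi\Pi'+\RR_{-\phi}^t(I-\Pi')-A_{-\phi}^tH^t(I-\Pi').
\]
Each of the three terms has norm at most $C/\tau$. Since $S_\phi H^tF=A_\phi\Pi'F$, the pointwise bound follows from Lemma~\ref{lem:one}(ii).

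Moving $\theta$ by at most $1/\tau$ changes $\phi$ by at most $\sqrt d$ on $\T^d$. Hence one matrix serves for all $\theta$ in a set of diameter $1/\tau$, and $S_\phi$ can be taken piecewise constant.
\end{proof}

\begin{remark}\label{rem:local}
On a general Lipschitz domain the number of inputs can be reduced as follows. Scale a smooth periodic partition of unity to a grid of size $r=(\log n)/n$, obtaining functions $\chi_i$ with nodes $x_i$. Replace the monomials by the functions $\chi_i(x)(x-x_i)^\alpha$ with $|\alpha|\le C\log n$. Only $O(r^{1-d}\log^dn)=O(n^{d-1}\log n)$ of them have nonzero trace.

Define $\pi_\zeta$ by gluing, with the $\chi_i$, the Taylor polynomials of $e^{\zeta\cdot x}$ of that degree at the nodes. Since $|\zeta|r\le\log n$, estimate \eqref{eq:taylor} still holds if $C$ is large, and the coefficients are still at most $e^{Cn}$. The proofs of this section are therefore unchanged.

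Two changes are needed in Section~\ref{sec:stab}. First, $\pi_\zeta$ need not be harmonic when $\zeta\cdot\zeta=0$. In the definition of the CGO solutions we replace it by $\pi_\zeta+G\Delta\pi_\zeta$, where $G$ is the right inverse in use. The solutions then satisfy $u=\pi_\zeta-G(qu-\Delta\pi_\zeta)$. The new source term is bounded by $dn^{-2d}|e^{\zeta\cdot x}|$, so all the estimates persist. Second, when $d=2$ we keep among the inputs the monomials of degree at most $n_0$ used for the low frequencies. With these changes, Theorems~\ref{thm:main} and~\ref{thm:rec} hold for the new inputs.
\end{remark}

\end{document}
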